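# A SHORT PROOF OF THE REWARD BOUND FOR EXPONENTIAL PENALTY CONTROL OF LOSS NETWORKS

Claude

*Autonomous unpublished manuscript*

Iyengar and Sigman introduced an exponential penalty policy for admission control and bounded its expected reward rate from below at every time. We give a short, self-contained proof of their bound, with the same hypotheses and constants. The original proof studies a policy that ignores the capacity constraint and returns to the true policy through a coupling with a third policy. Our proof studies the true policy only. It rests on one observation: the smaller of the two marginal penalties is at most their weighted geometric mean, and this mean depends only on the population of an uncontrolled infinite-server queue. The same idea proves the network version of the bound, with alternative routing, which was originally stated without proof.

**1. Introduction.** In a loss network, requests of several classes compete for resources of fixed capacity. Each request is either turned away on arrival or holds some capacity for a random time and pays for it at a constant rate. The controller would like to keep the expected reward rate high. Kelly (1991) surveys the model and its applications.

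A linear program (LP) bounds the reward rate of every policy, and several policies are built from its solution. They include the thinning policy [Kelly (1991)] and the class selection policy [Levi and Radovanović (2010)], whose guarantees concern the steady state. Building on Kamath, Palmon and Plotkin (1998), Iyengar and Sigman (2004) obtained a guarantee that also covers the transient period. Their policy keeps rejected requests in a fictitious system and sends each arrival to the system in which an exponential penalty grows more slowly. Cosyn and Sigman (2004) extended the approach to models with waiting.

The main result of Iyengar and Sigman (2004), henceforth IS, is their Theorem 2, a lower bound on the expected reward rate of this policy for a single resource. The obstacle in proving it is that a full resource forces rejections that the penalty would not have chosen, which spoils the drift of the penalty. IS therefore analyze an infeasible policy that ignores capacity (their Lemmas 1–3). They compare it with the true policy through a second infeasible policy that relabels and moves requests in service (their Lemma 4), and then transfer the estimates. We know of no other proof.

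This article makes the following contributions.

(i) We prove Theorem 2 of IS with no auxiliary policy, no coupling and no independence between classes. A two-line inequality (Lemma 1) bounds the smaller marginal penalty in every state, so forced rejections do no harm. One drift computation (Lemma 2) then gives both of the moment bounds that are needed.

(ii) We prove Theorem 7 of IS, the version for networks with alternative routing, with a slightly better constant. This part is not needed for (i).

Several ingredients are taken from IS: the use of exponential moments and a differential inequality, the separation of rejections by cause, and the final accounting through Jensen's and Markov's inequalities. Exponential drift estimates are a standard tool [see Hajek (1982)]. The new step is the geometric-mean bound. No result of IS is assumed.

Section 2 sets up the model. Section 3 treats a single resource and contains the whole proof of the main theorem. Section 4 treats networks, and Section 5 concludes.

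**2. Admission control in loss networks.** There are $s$ resources, with capacities $b(1),\dots,b(s)>0$, and $m$ classes with independent Poisson arrivals. Class $i$ has arrival rate $\lambda_i$, independent $\exp(\mu_i)$ service times and load $\rho_i=\lambda_i/\mu_i$. An accepted class $i$ request occupies one of the allocations $\mathbf b_{i1},\dots,\mathbf b_{il_i}\in\mathbf R^s_+$ and pays $r_i\ge0$ per unit time. The network starts empty. If $x_i(t)$ accepted class $i$ requests are in service, the reward rate is $R(t)=\sum_i r_ix_i(t)$.

A penalty policy has a target acceptance fraction $\alpha_i\in(0,1]$ for each class; classes with target zero are discarded. Every rejected request spends an $\exp(\mu_i)$ time in a fictitious system of infinite capacity. The class $i$ population of that system is $y_i(t)$, and it starts at
$$y_i(0)=(1-\alpha_i)\rho_i .$$
As in IS, this is taken to be an integer; Remark 1 covers the other case.

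An arrival first takes a penalty test, specified below. We call it *declined* if it fails the test, and *blocked* if it passes but does not fit. Otherwise it is accepted. Write $y_i=\xi_i+\eta_i$, where $\eta_i$ counts the blocked requests and $\xi_i$ counts the declined and the initial ones. The total
$$q_i=x_i+\xi_i+\eta_i \tag{1}$$
is an $M/M/\infty$ queue, whatever decisions are made. Hence $q_i(t)$ is the sum of a Poisson variable (the new requests) and an independent binomial variable (the surviving initial requests), and
$$\mathbf E[q_i(t)]=\rho_i(1-e^{-\mu_it})+(1-\alpha_i)\rho_ie^{-\mu_it}\le\rho_i. \tag{2}$$

The policy has parameters $\varepsilon\in(0,\frac14)$ and $\beta>0$. Put $\gamma=\beta/(1+4\varepsilon)$ and $K=(1-\varepsilon/2)\beta$. Since $e^{2\varepsilon}\le1+3\varepsilon\le(1+4\varepsilon)(1-\varepsilon/2)$,
$$\gamma e^{2\varepsilon}\le K. \tag{3}$$

On a bounded time interval, every count is at most the initial load plus a Poisson variable. So for each function $V$ of the state used below, $\mathbf E[V(t)]$ is finite and differentiable, and its derivative is the expected drift of $V$.

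**3. Single-resource model.** Here $s=1$, the capacity is $b$ and a class $i$ request needs $b_i>0$ units.

3.1. *The linear program.* The targets are taken from the LP
$$
\begin{aligned}
\text{maximize}\quad&\sum_i r_i\rho_i\alpha_i\\
\text{subject to}\quad&\sum_i b_i\rho_i\alpha_i\le\frac{b}{1+4\varepsilon},\qquad 0\le\alpha_i\le1 .
\end{aligned}\tag{4}
$$
Let $R^*$ be its value at $\varepsilon=0$. Under any policy that respects the capacity, the vector $(\mathbf E[x_i(t)]/\rho_i)_i$ is feasible at $\varepsilon=0$, so $\mathbf E[R(t)]\le R^*$. IS take $\boldsymbol\alpha$ to be optimal for (4). The lower bound needs only that it be feasible.

3.2. *The penalty policy and its exponential moments.* Set
$$c_i^0=(1+4\varepsilon)\alpha_ib_i\rho_i,\qquad c_i^1=(1+4\varepsilon)(1-\alpha_i)b_i\rho_i, \tag{5}$$
so that $\sum_ic_i^0\le b$. The penalty is
$$\Psi=\sum_i\bigl[\exp(\beta b_ix_i/c_i^0)+\exp(\beta b_iy_i/c_i^1)\bigr],$$
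and a class $i$ arrival passes the test when $\partial\Psi/\partial x_i\le\partial\Psi/\partial y_i$. If $\alpha_i=1$, then $c_i^1=0$ and we read $\partial\Psi/\partial y_i=+\infty$. Such a class always passes and has $\xi_i\equiv0$. The multiplier must satisfy
$$\beta b_i\le\varepsilon c_i^0\quad\text{for all }i,\qquad \beta b_i\le\varepsilon c_i^1\quad\text{whenever }\alpha_i<1. \tag{6}$$
This is condition (22) of IS.

For the next two lemmas, fix a class and drop its index. Put
$$\theta=\frac\gamma\rho,\qquad\theta_0=\frac{\theta}{\alpha},\qquad\theta_1=\frac{\theta}{1-\alpha}.$$
The class then contributes $e^{\theta_0x}+e^{\theta_1y}$ to $\Psi$, and its marginal penalties are
$$g_0=\theta_0e^{\theta_0x},\qquad g_1=\theta_1e^{\theta_1y}.$$
The test is $g_0\le g_1$. Condition (6) says that $\theta_0\le\varepsilon$ and, if $\alpha<1$, that $\theta_1\le\varepsilon$.

LEMMA 1. *In every state, $\min\{g_0,g_1\}\le2\theta e^{\theta q}$.*

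PROOF. If $\alpha=1$, then $g_0=\theta e^{\theta x}$ and $x\le q$. Otherwise,
$$\min\{g_0,g_1\}\le g_0^{\alpha}g_1^{1-\alpha}=\theta e^{\theta(x+y)}\Bigl(\frac1\alpha\Bigr)^{\alpha}\Bigl(\frac1{1-\alpha}\Bigr)^{1-\alpha}\le2\theta e^{\theta q},$$
by the weighted arithmetic–geometric mean inequality. □

LEMMA 2. *For all $t\ge0$, we have $\mathbf E[e^{\theta_0x(t)}]\le2e^K$ and, if $\alpha<1$, $\mathbf E[e^{\theta_1\xi(t)}]\le2e^K$.*

PROOF. A Poisson or binomial variable $Z$ satisfies $\mathbf E[e^{\theta Z}]\le\exp((e^\theta-1)\mathbf E[Z])$. Since $\theta\le\varepsilon$, (2) and (3) give
$$\mathbf E[e^{\theta q(t)}]\le\exp(\rho\theta e^{\theta})\le\exp(\gamma e^\varepsilon)\le e^K. \tag{7}$$

Let $(N,\sigma)$ be either $(x,\theta_0)$ or $(\xi,\theta_1)$, and let $V=e^{\sigma N}$. Let $I$ be the indicator that an arrival in the current state would increase $N$. An increase of $x$ requires $\sigma V=g_0\le g_1$. An increase of $\xi$ requires $g_1<g_0$, and then $\sigma V\le g_1$ because $\xi\le y$. In both cases Lemma 1 gives
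$$I\sigma V\le\min\{g_0,g_1\}\le2\theta e^{\theta q}. \tag{8}$$

The count $N$ rises at rate $\lambda I$ and falls at rate $\mu N$. With $F(t)=\mathbf E[V(t)]$ and $c=\mu(1-e^{-\sigma})/\sigma>0$, we obtain
$$
\begin{aligned}
F'&=\mathbf E\bigl[\lambda I(e^\sigma-1)V-\mu N(1-e^{-\sigma})V\bigr]\\
&=c\,\mathbf E\bigl[\rho e^\sigma I\sigma V-V\log V\bigr]\\
&\le c\,\bigl(2Ke^K-F\log F\bigr).
\end{aligned}
$$
The last line uses (7), (8) and $\rho\theta e^\sigma\le\gamma e^\varepsilon\le K$ for the first term, and Jensen's inequality for the second. Thus $F'<0$ whenever $F\ge2e^K$. Since $F(0)\le e^\gamma<2e^K$, the function $F$ never reaches $2e^K$. □

3.3. *Lower bound on the reward rate.* The following is Theorem 2 of IS.

THEOREM 1. *Let $0<\varepsilon<\frac14$, let $\boldsymbol\alpha$ be feasible for* (4), *and let $\beta>0$ satisfy* (6). *Start the fictitious system at $y_i(0)=(1-\alpha_i)\rho_i$. Then, for all $t\ge0$, the penalty policy satisfies $\mathbf E[R(t)]\ge\max\{L(t),0\}$, where*
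$$L(t)=\sum_i\alpha_ir_i\rho_i(1-e^{-\mu_it})-\zeta\sum_i(1-\alpha_i)r_i\rho_i-\delta\sum_ir_i\rho_i(1-e^{-\mu_it}) \tag{9}$$
*and*
$$\zeta=\Bigl(\frac{\log2}{\beta}+1-\frac\varepsilon2\Bigr)(1+4\varepsilon)-1,\qquad\delta=2e^{-(\varepsilon/2)(\beta-4)} .$$

PROOF. We bound the two kinds of rejected requests and subtract them from the total.

For the declined requests, Lemma 2 and Jensen's inequality give
$$\mathbf E[\xi_i(t)]\le\frac{\log2+K}{\gamma}(1-\alpha_i)\rho_i=(1+\zeta)(1-\alpha_i)\rho_i. \tag{10}$$
This also holds when $\alpha_i=1$, since then $\xi_i\equiv0$.

For the blocked requests, let $W=\sum_ib_ix_i$ be the capacity in use. Then
$$\frac{\beta W}{b}=\sum_i\frac{c_i^0}{b}\cdot\frac{\beta b_ix_i}{c_i^0}.$$
The weights $c_i^0/b$ sum to at most $1$. Putting the remaining weight on $0$, convexity of the exponential and Lemma 2 give $\mathbf E[e^{\beta W(t)/b}]\le2e^K$. By (6), $\beta b_i/b\le\varepsilon$. Markov's inequality now yields
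$$\mathbf P(W(t)+b_i>b)\le\mathbf P(\beta W(t)/b>\beta-\varepsilon)\le2e^{K-\beta+\varepsilon}\le\delta. \tag{11}$$
So blocked class $i$ requests are created at expected rate at most $\lambda_i\delta$, and each leaves at rate $\mu_i$. Therefore
$$\mathbf E[\eta_i(t)]\le\int_0^t\lambda_i\delta e^{-\mu_i(t-u)}\,du=\delta\rho_i(1-e^{-\mu_it}). \tag{12}$$

Substituting (2), (10) and (12) into (1) gives
$$\mathbf E[x_i(t)]\ge\alpha_i\rho_i(1-e^{-\mu_it})-\zeta(1-\alpha_i)\rho_i-\delta\rho_i(1-e^{-\mu_it}). \tag{13}$$
Multiply by $r_i$, sum over $i$, and note that $R(t)\ge0$. □

The steady-state guarantee follows at once. It implies Corollary 1 of IS, without their further restriction on $\varepsilon$.

COROLLARY 1. *If, in addition, $\boldsymbol\alpha$ is optimal for* (4), *then*
$$\lim_{t\to\infty}L(t)\ge(1-4\varepsilon)R^*-\Bigl(4\varepsilon+\frac{2\log2}{\beta}+\delta\Bigr)\sum_ir_i\rho_i .$$

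PROOF. An optimal solution at $\varepsilon=0$, divided by $1+4\varepsilon$, is feasible for (4). Hence $\sum_i\alpha_ir_i\rho_i\ge(1-4\varepsilon)R^*$. Also $\zeta\le4\varepsilon+2\log2/\beta$. □

REMARK 1. If $(1-\alpha_i)\rho_i$ is not an integer, round it up. The theorem is trivial for $\beta\le4$, because then $\delta\ge2$. For $\beta>4$ we have $\gamma>2$, so $(\gamma+\varepsilon)e^\varepsilon\le K$ by (3). Rounding replaces $\gamma$ by at most $\gamma+\varepsilon$ in (7) and in the bound on $F(0)$, so Lemma 2 still holds. It also increases $\mathbf E[q_i(t)]$, which only helps in (13).

**4. Extension to loss networks.** With alternative routing, the marginal penalties depend on how the accepted requests are spread over allocations, so their geometric mean is no longer bounded by a function of $q$ alone. It still grows in a controlled way at every arrival, whatever the decision, and this is enough.

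4.1. *The penalty policy.* Let $\alpha_{ij}\ge0$ satisfy the constraints of the perturbed network LP,
$$\alpha_i=\sum_j\alpha_{ij}\le1,\qquad\sum_{i,j}\rho_i\alpha_{ij}\mathbf b_{ij}\le\frac{\mathbf b}{1+4\varepsilon}. \tag{14}$$
Allocations with $\alpha_{ij}=0$ may be discarded. Put
$$c_{ik}^0=(1+4\varepsilon)\nu_k\rho_i\sum_j\alpha_{ij}b_{ij}(k),\qquad c_i^1=(1+4\varepsilon)(1-\alpha_i)\rho_i .$$
Here $\nu_k\ge1$ is chosen so that $\sum_ic_{ik}^0=b(k)$; if resource $k$ carries no target load, take $\nu_k=1$. The multiplier must satisfy
$$\beta b_{ij}(k)\le\varepsilon c_{ik}^0\quad\text{for all }i,j,k,\qquad\beta\le\varepsilon c_i^1\quad\text{whenever }\alpha_i<1. \tag{15}$$
These are the choices (85)–(87) of IS.

Let $x_{ij}$ count the class $i$ requests that hold allocation $j$. With the convention $0/0=0$, put
$$w_{ijk}=\frac{\beta b_{ij}(k)}{c^0_{ik}}\in[0,\varepsilon],\qquad\ell_{ik}=\sum_jw_{ijk}x_{ij},\qquad\Psi=\sum_i\Bigl[\sum_ke^{\ell_{ik}}+e^{\beta y_i/c_i^1}\Bigr].$$
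Fix a class, drop its index, and define $\theta$, $\theta_1$ and $g_1$ as in Section 3.2. The marginal penalty of allocation $j$ is $d_j=\sum_kw_{jk}e^{\ell_k}$. Let $g_0=\min_jd_j$. An arrival passes the test when $g_0\le g_1$. It is then offered a minimizing allocation, with ties broken by any fixed rule, and is accepted if that allocation fits.

4.2. *Exponential moments and the reward bound.* Define
$$X=\frac1s\sum_ke^{\ell_k},\qquad Y=e^{\theta_1y},\qquad U=X^\alpha Y^{1-\alpha},$$
with $Y\equiv1$ if $\alpha=1$. The variable $U$ takes the place of $e^{\theta q}$. The choice of $c^0_{ik}$ gives $\sum_j\alpha_jw_{jk}\le\theta$, and hence
$$\alpha g_0\le\sum_j\alpha_jd_j\le\theta sX. \tag{16}$$

For $0\le w\le\varepsilon$ we have $e^w-1\le e^\varepsilon w$ and $1-e^{-w}\ge e^{-\varepsilon}w$. So an acceptance raises $sX$ by at most $e^\varepsilon g_0$. Departures contribute to the drift of $X$ at most
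$$-\frac{\mu e^{-\varepsilon}}s\sum_jx_jd_j=-\frac{\mu e^{-\varepsilon}}s\sum_k\ell_ke^{\ell_k}\le-\mu e^{-\varepsilon}X\log X, \tag{17}$$
by convexity of $u\log u$. Likewise, a rejection raises $Y$ by at most $e^\varepsilon g_1$, and departures contribute at most $-\mu e^{-\varepsilon}Y\log Y$ to its drift.

LEMMA 3. *In every state, $\min\{g_0,g_1\}\le(s+1)\theta U$. Moreover, $\mathbf E[U(t)]\le e^K$ for all $t\ge0$.*

PROOF. For $\alpha=1$ the first claim follows from (16). For $\alpha<1$, (16) gives
$$g_0^\alpha g_1^{1-\alpha}\le\theta U\Bigl(\frac s\alpha\Bigr)^\alpha\Bigl(\frac1{1-\alpha}\Bigr)^{1-\alpha}\le(s+1)\theta U .$$

Since $U$ is concave in $(X,Y)$, every jump satisfies
$$\Delta U\le U\Bigl(\alpha\frac{\Delta X}X+(1-\alpha)\frac{\Delta Y}Y\Bigr).$$
At an acceptance, $\alpha\Delta X/X\le e^\varepsilon\theta$ by (16), and $\Delta Y=0$. At a rejection of either kind, $(1-\alpha)\Delta Y/Y\le e^\varepsilon\theta$ and $\Delta X=0$. By (17) and its analog for $Y$, departures contribute at most $-\mu e^{-\varepsilon}U\log U$ to the drift of $U$. With $F=\mathbf E[U]$, Jensen's inequality and (3) give
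$$F'\le\lambda e^\varepsilon\theta F-\mu e^{-\varepsilon}F\log F\le\mu e^{-\varepsilon}F(K-\log F).$$
As $F(0)\le e^\gamma\le e^K$, it follows that $F\le e^K$ at all times. □

LEMMA 4. *For all $t\ge0$, we have $\mathbf E[\sum_ke^{\ell_k(t)}]\le(s+1)e^K$ and, if $\alpha<1$, $\mathbf E[e^{\theta_1\xi(t)}]\le(s+1)e^K$.*

PROOF. Let $V$ be $sX$ or $e^{\theta_1\xi}$, and let $F=\mathbf E[V]$. As in (8), an arrival raises $V$ by at most $e^\varepsilon\min\{g_0,g_1\}$. Departures contribute at most $-\mu e^{-\varepsilon}V\log(V/s)$ to the drift. For $sX$ this is (17), and for $e^{\theta_1\xi}$ it follows from $\log V\ge\log(V/s)$. Lemma 3, (3) and Jensen's inequality give
$$F'\le\mu e^{-\varepsilon}\bigl((s+1)Ke^K-F\log(F/s)\bigr).$$
The right side is negative when $F\ge(s+1)e^K$, and $F(0)\le\max\{s,e^\gamma\}<(s+1)e^K$. □

The next result is Theorem 7 of IS, with $s(s+1)$ in place of their $(s+1)^2$.

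THEOREM 2. *Let $0<\varepsilon<\frac14$, let $(\alpha_{ij})$ satisfy* (14), *let $\beta>0$ satisfy* (15), *and let $y_i(0)=(1-\alpha_i)\rho_i$. Then, for all $t\ge0$, the network penalty policy satisfies $\mathbf E[R(t)]\ge L(t)$, where $L$ is given by* (9) *with*
$$\zeta=\Bigl(\frac{\log(s+1)}{\beta}+1-\frac\varepsilon2\Bigr)(1+4\varepsilon)-1,\qquad\delta=s(s+1)e^{-(\varepsilon/2)(\beta-4)} .$$

PROOF. Lemma 4 and Jensen's inequality give (10), with $\log(s+1)$ in place of $\log2$.

Let $W_k$ be the amount of resource $k$ in use. Then $\beta W_k/b(k)=\sum_i(c^0_{ik}/b(k))\ell_{ik}$, so convexity and Lemma 4 give $\mathbf E[e^{\beta W_k/b(k)}]\le(s+1)e^K$. By (15), a request can be blocked only if $\beta W_k/b(k)>\beta-\varepsilon$ for some $k$. By Markov's inequality and a union bound, this event has probability at most $s(s+1)e^{K-\beta+\varepsilon}\le\delta$. Now (12) and (13) follow as before. □

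Rounding the initial load up is again harmless: for $\beta>4$, the initial values of $U$ and $e^{\theta_1\xi}$ are at most $e^{\gamma+\varepsilon}\le e^K$.

**5. Concluding remarks.** The capacity constraint plays no part in Lemmas 1–4. They remain true if requests that pass the test are blocked by any nonanticipating rule. This is why no comparison with an unconstrained policy is needed. Capacity enters only in the estimate of how often blocking occurs.

The proofs do use exponential service times, through the departure term $V\log V$. We have not treated the results of IS on general service times or on polyhedral target sets.
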